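\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}
\begin{center}
{\Large\bfseries Where to Build a Whole Network:\\ Optimal Density and Direction of Optional Fast Roads}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
A planner may build fast roads of total length $L$ in any shape, and each traveler combines them with slower ground travel as needed. Which network minimizes expected travel time? The question dates from the 1960s and has mostly been studied by comparing a few shapes. We answer it as $L\to\infty$, over all networks and for general demand. At any fixed relative speed $v>1$, the least mean delay over a straight fast ride is asymptotic to $\Lambda^2\log L/(vL)$, where $\Lambda$ is an integral over the demand that involves one universal function. All asymptotically optimal networks have the same limiting distribution of road length over positions and directions. It obeys a square-root law in the density of trip ends and their bearings, and it does not depend on through traffic, speed, or the ground metric. An explicit version of the law comes within $3.1\%$ of the optimal delay for every demand. The law holds as long as $v$ is small compared with $\log L$. When $v$ is large compared with $\log L$, a second law takes over, and with grid streets the whole network turns parallel to the axes.

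\medskip
\noindent\textbf{Subject classifications:} Transportation: models: network design; facilities/equipment planning: location: continuous. \textbf{Keywords:} continuum approximation; route choice; square-root law; $\Gamma$-convergence.

\section{Introduction}
A fast network seldom runs from door to door. Travelers must reach it, follow roads that only approximate their desired direction, and leave it again. \citet{chennie2026} solve the resulting design problem for a single link in a square with uniform demand. They find that the best link is diagonal at low speeds and axis aligned at high speeds, and they leave open the case of networks in which a trip can use several links.

That case is the classical one. \citet{tanner1968} asked for the system of motorways that minimizes average travel time when motorways can be joined anywhere and every trip takes its quickest route. \citet{aldousbarthelemy2019} pose the same problem for subways of total length $L$. They remark that it ``seems analytically intractable'' and study simpler variants. The difficulty is that the number of links, their positions, and the route of every trip must be chosen together.

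We study this problem for large $L$ without restricting the shape of the network, and we ask three questions. First, what travel time does the best network achieve? Second, where do its roads lie, and in which directions do they run? Third, does speed still change the design?

Our main finding is a law for the optimal design. Call the amount by which travel time exceeds that of a straight fast ride the \emph{delay}. Let $f_+(x,\theta)$ and $f_-(x,\theta)$ be the densities of trip ends at $x$ whose other end lies in direction $\theta$ and in the opposite direction. There is a universal function $K$ such that, at every fixed speed $v>1$,
\[
 \text{least mean delay}\ \sim\ \Bigl(\iint\sqrt{K(f_+,f_-)}\dd x\dd\theta\Bigr)^2\,\frac{\log L}{vL},
\]
and the road length of every asymptotically optimal network is distributed in proportion to $\sqrt{K(f_+,f_-)}$ (Theorem~\ref{thm:main}). Roads should therefore be built where trips begin and end, along the bearings of those trips. A vanishing share of the budget suffices to carry the middle of the trips.

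Like the traveling-salesman constant, $K$ is defined by a limit, and we do not know it in closed form. Much of the design can be found without it. Building in proportion to $\sqrt{f_++f_-}$ loses at most $3.1\%$ in delay (Proposition~\ref{prop:rule}). For uniform demand on a convex district, the optimal distribution of road directions is explicit (Proposition~\ref{prop:uniform}).

Speed changes the design only once it reaches the order of $\log L$. Well above that level, the time needed to reach the network outweighs the detours on it. The least delay is then $(1+o(1))(\int\sqrt\rho)^2/(4L)$, where $\rho$ is the spatial density of trip ends, and with grid streets almost all road length becomes axis aligned (Theorem~\ref{thm:high}). The switch to the axes that Chen and Nie found for one link thus has a counterpart for whole networks, whatever the demand.

The paper makes two contributions. It gives what is, as far as we know, the first asymptotically exact solution of the fast-network problem at finite speed, for both the optimal value and the layout. It also locates the order of speed at which the layout changes.

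\section{Related literature}
Three lines of work lead to this paper. The first is the geometric design of fast links and networks. \citet{cardinal2008} and \citet{chennie2026} locate one optional link. \citet{tanner1968}, \citet{daganzo2010}, and \citet{aldousbarthelemy2019} compare or optimize families such as parallel roads, grids, stars, and rings. \citet{brancolini2005} formulate the unrestricted problem in optimal transport and prove that optimal networks exist. We determine what near-optimal networks look like when they are long.

The second concerns short routes in inexpensive networks, and it contains the closest earlier results. For networks joining $n$ well-spread cities in a square of area $n$ with total length $O(n)$, \citet{aldouskendall2008} bound the least mean excess route length between the orders $\sqrt{\log n}$ and $\log n$. In our scaling these orders are $\sqrt{\log L}/L$ and $\log L/L$. Their upper bound uses Poisson lines. \citet{kendall2011} proves a logarithmic lower bound for that particular network, studies it under the anisotropic scaling used below, and observes that its excess comes from joining and leaving an efficient route. We use the Aldous--Kendall network as a fallback, and our upper bound on $K$ is their routing rule in the small-angle limit. Our results give an asymptotic equality over all networks for continuous demand, together with the optimal layout.

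The third is the asymptotic theory of continuous location and routing, which includes the tour-length theorem of \citet{bhh1959} and the continuum approximations of \citet{newell1973}. \citet{mosconi2005} find the limiting density of connected sets of length $L$ that minimize the mean distance to the set; see also \citet{aldousbarthelemy2019}. That objective ignores travel on the network. Our high-speed theorem adapts their law to finite speeds, general ground metrics, and possibly disconnected networks. Our main theorem concerns the regime in which their law fails. Its lower bound is localized by the blow-up method of \citet{fonseca1992}.

\section{Model and the cost of a trip end}\label{sec:model}
\subsection{Networks, demand, and delay}
Write $|\cdot|$ for Euclidean length and $u_\theta=(\cos\theta,\sin\theta)$. A ground displacement $z$ takes time $\norm z$, where $\norm\cdot$ is a norm with $\min_\theta\norm{u_\theta}=1$, such as the Manhattan or the Euclidean norm. A \emph{network} $\Sigma$ is a finite union of nonoverlapping straight links, of total length $|\Sigma|$. Links may cross, and the network need not be connected. It can be joined or left anywhere and is traveled at speed $v\ge v_0$, where $v_0>1$ is fixed. Let $T_\Sigma(x,y)$ be the infimum of travel time over polygonal routes from $x$ to $y$.

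The origin and destination $(X,Y)$ have a joint density $f_{XY}$ on $\R^2\times\R^2$, with $\E(1+|X|+|Y|)^\alpha<\infty$ for some $\alpha>2$. They need not be independent. Minimizing expected travel time is the same as minimizing the \emph{delay}
\[
 D(\Sigma)=\E\,T_\Sigma(X,Y)-\frac{\E|X-Y|}{v},\qquad D^*(L,v)=\inf_{|\Sigma|\le L}D(\Sigma).
\]
Limits are taken along sequences $(L,v)$ with $L\to\infty$. Speeds are \emph{moderate} if $v/\log L\to0$, which includes every fixed speed, and \emph{high} if $v/\log L\to\infty$. Networks $\Sigma_L$ are \emph{asymptotically optimal} if $|\Sigma_L|\le L$ and $D(\Sigma_L)/D^*(L,v)\to1$.

Let $\PP=\R^2\times(\R/\pi\Z)$ be the space of positions and unoriented directions, with $\theta$ represented in $[0,\pi)$. The \emph{road measure} $\nu_\Sigma(A)$ is the length of the part of $\Sigma$ whose position and direction lie in $A\subset\PP$. Each trip has two ends, and the \emph{bearing} of an end is the direction toward the other end. The ends at $x$ with bearing $\pm u_\theta$ have density
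\begin{equation}\label{eq:f}
 f_\pm(x,\theta)=\int_0^\infty\bigl\{f_{XY}(x,x\pm tu_\theta)+f_{XY}(x\pm tu_\theta,x)\bigr\}\,t\dd t .
\end{equation}
Put $f=f_++f_-$ and $\rho(x)=\int_0^\pi f(x,\theta)\dd\theta$. Both integrate to two. The Cauchy--Schwarz inequality with the weight $(1+|x|)^\alpha$ shows that $\sqrt f$ and $\sqrt\rho$ are integrable.

\subsection{A local design problem}
We first study one trip end in a homogeneous network of nearly parallel roads. This problem contains no demand density, speed, or ground metric.

Use coordinates $(s,y)$, and call a point together with a slope a \emph{line element} $(s,y,p)$. Identify $h=(s_0,y_0,p_0)$ with the map $(s,y)\mapsto(s_0+s,\ y_0+y+p_0s)$. These maps form the Heisenberg group $\HH$. The formula
\[
 (s_0,y_0,p_0)(s,y,p)=(s_0+s,\ y_0+y+p_0s,\ p_0+p)
\]
gives both the group law and the action on line elements. Lebesgue measure on $\HH$ is invariant under inversion and under multiplication on either side.

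Let $\Gamma$ be a family of nonvertical segments or lines, only finitely many of which have a line element in any given bounded set. Let $\omega_\Gamma(A)$ be the total horizontal length of the parts of $\Gamma$ with line elements in $A$. A \emph{pattern of intensity $\lambda$} is a random family $\Pi$ of this kind whose law is invariant under $\HH$ and for which $\E\,\omega_\Pi$ is at most $\lambda$ times Lebesgue measure. Its image $-\Pi$ under $(s,y)\mapsto(-s,-y)$ is again such a pattern. It is what a traveler with the opposite bearing sees.

A \emph{profile in $\Gamma$ with horizon $R$} is a polygonal path from the origin to the line $s=R$ along which $s$ never decreases. Each edge is labeled a \emph{ride} or a \emph{walk}, and each ride must lie in a member of $\Gamma$. The profile has the riding and walking costs
\[
 I=\sum_{\rm rides}\frac{(\Delta y)^2}{2\,\Delta s},\qquad W=\sum_{\rm walks}\bigl(\Delta s+|\Delta y|\bigr).
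\]
Let $C_R(\Gamma)$ be the infimum of $I+W$. It is nondecreasing in $R$, and walking along the axis gives $C_R\le R$. Rides with rational end abscissas, joined by straight walks, suffice to approach the infimum, so near-optimal profiles can be chosen measurably. For weights $m=(m_+,m_-)\ge0$ on the two bearings, put $|m|=m_++m_-$ and
\[
 c_R(m)=\inf_\Pi\E\bigl[m_+C_R(\Pi)+m_-C_R(-\Pi)\bigr],
\]
where $\Pi$ ranges over patterns of intensity one.

The map $(s,y)\mapsto(as,by)$ multiplies intensity by $a/b^2$ and $I$ by $b^2/a$. We use two cases. Dilation by $\lambda$ turns intensity $\lambda$ into intensity one and multiplies $I$ and $W$ by $\lambda$. For $r\ge1$, the contraction $\Phi_r(s,y)=(s/r,\ y/\sqrt r)$ preserves intensity and $I$, and multiplies $W$ by at most $1/\sqrt r$.

\begin{lemma}[Separating the scales]\label{lem:scales}
Let $R\ge4$, $r\ge1$, $0<\eps\le1$, and let $N\ge1$ be an integer. Every profile in $\Gamma$ with horizon at least $rR^N$ satisfies
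\[
 \sum_{j=0}^{N-1}C_R(\Phi_{rR^j}\Gamma)\le(1+\eps)I+\frac{2W}{\sqrt r}+\frac{3N}{\eps}.
\]
\end{lemma}
\begin{proof}
Put $r_j=rR^j$. Let $I_0$ be the riding cost on $[0,r_0]$ and $I_i$ that on $[r_{i-1},r_i]$. Let $y_j$ be the height at which the profile first reaches $s=r_j$. By Cauchy--Schwarz, $|y_j|$ is at most $\sum_{i\le j}\sqrt{2I_ir_i}$ plus the walking cost incurred so far. In $\Phi_{r_j}\Gamma$, walk from the origin to $(1,y_j/\sqrt{r_j})$ and then follow the contracted profile. This gives
\[
 C_R(\Phi_{r_j}\Gamma)\le1+\sum_{i\le j}R^{-(j-i)/2}\sqrt{2I_i}+I_{j+1}+\frac W{\sqrt{r_j}} .
\]
Sum over $j<N$, using $\sum_{k\ge0}R^{-k/2}\le2$ and $2\sqrt{2I_i}\le\eps I_i+2/\eps$.
\end{proof}

\begin{theorem}[The cost per scale]\label{thm:K}
The limit $K(m)=\lim_{R\to\infty}c_R(m)/\log R$ exists, and
\begin{equation}\label{eq:Kbounds}
 \frac{|m|}{8\pi}\le K(m)\le\frac{|m|}{3}.
\end{equation}
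The function $K$ is symmetric, continuous, concave, and homogeneous of degree one. With $\kappa=K(1,0)$,
\begin{equation}\label{eq:Kshape}
 \kappa(m_++m_-)\le K(m)\le\kappa\bigl(\sqrt{m_+}+\sqrt{m_-}\bigr)^2 .
\end{equation}
\end{theorem}
\begin{proof}
\emph{The upper bound:} Let $\Pi$ consist of the lines $y=a+ps$, where the points $(a,p)$ form a unit Poisson process. This is a pattern of intensity one, and $-\Pi$ has the same law. Let $U(s)$ be the minimum of $a+ps$ over the lines with $a,p>0$. Then $\Prob(U(s)>t)=e^{-t^2/(2s)}$, so $\E U(s)^2=2s$. Given $U(s)$, the minimizing line has $ps$ uniform on $(0,U(s))$. Hence $\E U'(s)^2=2/(3s)$. Walking to $(1,U(1))$ and riding along $U$ gives $\E C_R(\Pi)\le1+\E U(1)+\frac13\log R$.

\emph{The lower bound:} Take any pattern of intensity one and any profile in it. Let $z(s)$ be the vertical displacement accumulated on rides up to $s$, and put
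\[
 q_s(y,p)=\frac s2\Bigl(p-\frac y{2s}\Bigr)^2+\frac{y^2}{8s}.
\]
The identity behind Hardy's inequality, $z'^2/2=q_s(z,z')/s+(z^2/(4s))'$, gives $I\ge\int_0^Rq_s(z,z')\dd s/s$. Let $Z_s$ be the smaller of $1/(4\pi)$ and the infimum of $q_s(y,p)$ over the line elements $(s,y,p)$ of the pattern. The ellipse $q_s\le t$ has area $4\pi t$. For almost every $s$, the intensity bound therefore gives $\Prob(Z_s<t)\le4\pi t$ for all $t>0$, and so $\E Z_s\ge1/(8\pi)$.

During a ride, the profile has slope $z'$ and its height differs from $z$ by at most $W$. Since $\sqrt{q_s}$ is a norm and $q_s(W,0)=W^2/(4s)$, we get $\sqrt{q_s(z,z')}\ge\sqrt{Z_s}-W/(2\sqrt s)$, and hence $q_s(z,z')\ge Z_s-W/\sqrt s$. The walks have total horizontal length at most $W$. For $R\ge9$ it follows that
\[
 I\ge\int_9^RZ_s\frac{\dd s}s-\frac{2W}3-\frac W9 .
\]
Thus $\E C_R(\Pi)\ge\log(R/9)/(8\pi)$, and the same holds for $-\Pi$.

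\emph{The limit exists:} Apply Lemma~\ref{lem:scales} to profiles with horizon $R'$ in $\Pi$ and $-\Pi$, with $r=4$ and $N=\lfloor\log(R'/4)/\log R\rfloor$. Each contraction of $\Pi$ is a pattern of intensity one, so $Nc_R(m)\le(1+\eps)c_{R'}(m)+3N|m|/\eps$. Therefore
\[
 (1+\eps)\liminf_{R'\to\infty}\frac{c_{R'}(m)}{\log R'}\ge\frac{c_R(m)-3|m|/\eps}{\log R}.
\]
Take the upper limit in $R$ and let $\eps\downarrow0$.

\emph{The shape of $K$:} Symmetry, monotonicity, homogeneity, and concavity hold for each $c_R$. They give the left side of \eqref{eq:Kshape}. For $0<t<1$, superpose independent patterns of intensities $t$ and $1-t$, designed for $m$ and $m'$. By dilation, $c_R(m+m')\le c_{tR}(m)/t+c_{(1-t)R}(m')/(1-t)$. Passing to the limit and optimizing over $t$ shows that $\sqrt K$ is subadditive. This gives the right side of \eqref{eq:Kshape}. Together with monotonicity and \eqref{eq:Kbounds}, it also gives continuity.
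\end{proof}

\section{An exact limiting objective for large networks}\label{sec:objective}
This section connects the local problem with travel time.

\paragraph{Step 1: the excess of a route.}
The \emph{excess} of a route relative to a unit vector $u$ is $v$ times its travel time minus its displacement in direction $u$. It is additive along the route and nonnegative on every edge. If $u$ is the bearing of the origin, a trip's least excess is $v$ times its delay. Suppose $u$ points toward increasing $s$ with slope $p_0$. By Taylor's formula for $\sqrt{1+p^2}$, a network edge with slope $p$ and $\Delta s>0$ has excess
\begin{equation}\label{eq:taylor}
 \Bigl(\sqrt{1+p^2}-\frac{1+p_0p}{\sqrt{1+p_0^2}}\Bigr)\Delta s=\frac{(p-p_0)^2\,\Delta s}{2(1+\xi^2)^{3/2}}
 \qquad\text{for some $\xi$ between $p_0$ and $p$.}
\end{equation}
For small slopes this is nearly the riding cost $I$, after the shear that makes $u$ horizontal.

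\paragraph{Step 2: the cost of a layout.}
A \emph{layout} is a probability density $g$ on $\PP$. Roads of density $Lg$ have local intensity $\lambda=Lg$, and by dilation the local problem at that intensity costs about $K(m)\log\lambda/\lambda$. This suggests the objective
\[
 J(g)=\int_\PP\frac{K(f_+,f_-)}{g}\dd x\dd\theta\qquad(0/0=0),
\]
which we use for all $g\ge0$. The next theorem shows that it is exact, in the sense of $\Gamma$-convergence.

\begin{theorem}[Exact limiting objective]\label{thm:gamma}
\textup{(a)} Suppose $\nu_{\Sigma_L}/L$ converges vaguely to a locally finite measure $\nu$, and let $g$ be the density of the absolutely continuous part of $\nu$. Then, for any speeds $v\ge v_0$,
\[
 \liminf\frac{vL}{\log L}\,D(\Sigma_L)\ge J(g).
\]
\textup{(b)} Let speeds be moderate, and let $g$ be a layout that vanishes where $f$ does and has $J(g)<\infty$. Then there are networks with $|\Sigma_L|\le L$, $\nu_{\Sigma_L}/L\to g$ weakly, and $vL\,D(\Sigma_L)/\log L\to J(g)$.
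\end{theorem}
Appendix~\ref{app:lower} proves (a) by turning a small piece of an arbitrary network into a pattern. Appendix~\ref{app:upper} proves (b) by laying near-optimal patterns around the trip ends and joining them with trunk roads of total length $o(L)$.

\section{Globally optimal networks}\label{sec:optimal}
\paragraph{Moderate speeds.}
It remains to minimize $J$. Put
\[
 \Lambda=\int_\PP\sqrt{K(f_+,f_-)}\dd x\dd\theta,\qquad g^*=\frac{\sqrt{K(f_+,f_-)}}{\Lambda}.
\]
By \eqref{eq:Kbounds}, $0<\Lambda<\infty$. Neither $\Lambda$ nor $g^*$ involves the speed or the ground metric.

\begin{theorem}[Square-root law in position and direction]\label{thm:main}
At moderate speeds, and in particular at every fixed $v>1$,
\[
 D^*(L,v)=(1+o(1))\,\Lambda^2\,\frac{\log L}{vL}.
\]
For every asymptotically optimal sequence of networks, $\nu_{\Sigma_L}/L$ converges weakly to $g^*$.
\end{theorem}
\begin{proof}
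If $g\ge0$ and $\int g\le1$, Cauchy--Schwarz gives $J(g)\ge\Lambda^2$, with equality only for $g=g^*$. When $|\Sigma_L|\le L$, every subsequence of $\nu_{\Sigma_L}/L$ has a further subsequence with a vague limit $\nu$ of mass at most one. Theorem~\ref{thm:gamma}(a) thus gives the lower bound on $D^*$, and (b) with $g=g^*$ gives the upper bound. For asymptotically optimal networks, the density of each such $\nu$ has $J(g)\le\Lambda^2$, so it equals $g^*$. Since $g^*$ has mass one, $\nu$ has no singular part and no mass escapes to infinity.
\end{proof}
A region without trip ends thus receives a vanishing share of the roads, however many trips cross it. Grids and ring--radial systems offer only two directions at a typical point. Their limiting road measures are singular, so $J=\infty$, and their delay exceeds the optimum by an unbounded factor.

\paragraph{High speeds.}
Let $w(\theta)=\max\{z\cdot u_{\theta+\pi/2}:\norm z\le1\}$ be the speed at which a ground traveler can approach a road of direction $\theta$. Its maximum is one. For the Manhattan metric, $w(\theta)=\max\{|\cos\theta|,|\sin\theta|\}$, which equals one only for the two axes.

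\begin{theorem}[Access law at high speeds]\label{thm:high}
At high speeds,
\[
 D^*(L,v)=\frac{1+o(1)}{4L}\Bigl(\int\sqrt\rho\dd x\Bigr)^2 .
\]
For every asymptotically optimal sequence of networks, the measures $\nu_{\Sigma_L}/L$ are tight. Each weak limit point has the position density $\sqrt\rho/\int\sqrt\rho$ and is concentrated on the directions with $w(\theta)=1$.
\end{theorem}
The proof is in Appendix~\ref{app:high}. The two theorems locate the change of design.

\begin{corollary}[Speed-driven switch of the whole network]\label{cor:switch}
For large $L$, uniformly in $v\ge v_0$, the least delay lies between two positive multiples of $1/L+\log L/(vL)$. With Manhattan ground travel, consider the share of an asymptotically optimal network that runs within an angle $\beta>0$ of an axis. At high speeds it tends to one for every $\beta$. At moderate speeds it tends to a limit that vanishes as $\beta\downarrow0$.
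\end{corollary}
\begin{proof}
The lower bounds in Theorem~\ref{thm:gamma}(a) and in \eqref{eq:access} hold along all sequences of speeds. The upper bound follows from \eqref{eq:backup} with a small fixed $\eps$ and Markov's inequality. The statements on direction follow from Theorems~\ref{thm:main} and~\ref{thm:high}, because $g^*$ is a density.
\end{proof}

\section{Design implications: an explicit rule and uniform districts}\label{sec:design}
Speeds are moderate in this section.

\subsection{A rule that does not require $K$}
\begin{proposition}[Explicit square-root rule]\label{prop:rule}
For every demand, the layout $g_0=\sqrt f/\int_\PP\sqrt f$ satisfies
\[
 \frac{J(g_0)}{\Lambda^2}\le\frac{3+2\sqrt2}{4\sqrt2}<1.031 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Kshape}, $\varphi=\sqrt{K(f_+,f_-)/(\kappa f)}$ lies in $[1,\sqrt2]$ where $f>0$. Writing $\langle\cdot\rangle$ for the mean under $g_0$, we have $J(g_0)/\Lambda^2=\langle\varphi^2\rangle/\langle\varphi\rangle^2$. As in Kantorovich's inequality, $(\varphi-1)(\sqrt2-\varphi)\ge0$ gives
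\[
 \langle\varphi^2\rangle\le(1+\sqrt2)\langle\varphi\rangle-\sqrt2\le\frac{(1+\sqrt2)^2}{4\sqrt2}\langle\varphi\rangle^2.\qedhere
\]
\end{proof}
By Theorem~\ref{thm:gamma}(b), some networks with layout $g_0$ attain $J(g_0)$. A count of trip ends by location and bearing therefore suffices to allocate the budget almost optimally. The roads must still be well arranged locally.

\subsection{Uniform demand on a convex district}
Let $X$ and $Y$ be independent and uniform on a bounded convex district $\Omega$ of area $|\Omega|$. Let $\chi(y,\theta)$ be the length of the chord with direction $\theta$ and signed offset $y$. Define the universal constant
\[
 \kappa_0=\Bigl(\int_0^1\sqrt{K(t^2,(1-t)^2)}\dd t\Bigr)^2.
\]
By \eqref{eq:Kbounds}, $0.026<\kappa_0<0.220$.

\begin{proposition}[Delay and road directions in a uniform district]\label{prop:uniform}
We have $\Lambda^2=\kappa_0\bigl(|\Omega|\,\E[\,|X-Y|^{-1}]\bigr)^2$. Under $g^*$, the density of road directions is proportional to $\int\chi(y,\theta)^2\dd y$.
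\end{proposition}
\begin{proof}
Let $d_\pm$ be the distances from $x$ to the boundary in the directions $\pm u_\theta$. By \eqref{eq:f}, $f_\pm=d_\pm^2/|\Omega|^2$. By homogeneity, the integral of $\sqrt{K(f_+,f_-)}$ along a chord is $\sqrt{\kappa_0}\,\chi^2/|\Omega|$, which gives the density of directions. Describe two points by their common line $(y,\theta)$ and their positions $t,t'$ on it. The Jacobian is $|t-t'|$, so $|\Omega|^2\,\E[\,|X-Y|^{-1}]=\iint\chi^2\dd y\dd\theta$.
\end{proof}
On the unit square, $\int\chi^2\dd y=(\cos\theta-\frac13\sin\theta)/\cos^2\theta$ for $0\le\theta\le\pi/4$, and the other directions follow by symmetry. Hence
\[
 D^*(L,v)\sim\kappa_0\Bigl(4\log(1+\sqrt2)-\tfrac43(\sqrt2-1)\Bigr)^2\frac{\log L}{vL}\approx8.84\,\kappa_0\,\frac{\log L}{vL}.
\]
The directions are not uniformly distributed, so no network with an isotropic limiting layout is asymptotically optimal. At the center of the square, the density of diagonal roads is $\sqrt2$ times that of axis roads.

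In every convex district, \eqref{eq:Kshape} shows that the density of roads running along a chord is largest at the chord's ends and varies by a factor of at most $\sqrt2$. Straight-line traffic along the chord is proportional to $d_+d_-$ and vanishes at the ends. Traffic counts are therefore a poor guide to road density when capacity does not bind.

\section{Conclusions and implementation scope}
We have found the least delay and the limiting layout of a long fast network under general demand. At moderate speeds, delay comes from joining and leaving a nearly straight route, and each doubling of the distance from a trip end adds about the same amount on average. Roads then follow the square root of trip ends by position and bearing. At high speeds, only access matters, and roads take the directions that are easiest to reach.

Several questions remain. We have not computed $K$ or identified an optimal local pattern. We do not know whether $K(m)=\kappa|m|$, which would make the rule of Proposition~\ref{prop:rule} exactly optimal. When $v$ is proportional to $\log L$, we obtain only the order of the delay. Finally, the results are asymptotic, and the leading term exceeds the access term only by a factor of order $\log L/v$, so both matter in a network of realistic size. The model also omits congestion, waiting, and the cost of interchanges.

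\appendix
\section{The lower bound for arbitrary networks}\label{app:lower}
This appendix proves Theorem~\ref{thm:gamma}(a).

\paragraph{Part 1: reduction to a pointwise inequality.}
Put $\ell=1/\log L$. For $\theta\in\R/2\pi\Z$, let $e_L(x,\theta)$ be the infimum of the excess relative to $u_\theta$ over routes that start at $x$ and stop on first reaching distance $\ell$ from $x$. If $|X-Y|>2\ell$ and $X$ has bearing $u_\theta$, every route leaves the disk around $X$ before it last enters the disk around $Y$. Hence
\[
 vT_{\Sigma_L}(X,Y)-|X-Y|\ge e_L(X,\theta)+e_L(Y,\theta+\pi).
\]
Let $\psi_L=Le_L/\log L$. Pass to a subsequence that attains the lower limit in the theorem and along which $\min\{\psi_L,M\}$ has a weak$^*$ limit $\psi^M$ in $L^\infty$ for every positive integer $M$. These limits increase to some $\psi$. Subscripts $+$ and $-$ denote evaluation at $\theta$ and $\theta+\pi$. Since $\Prob(|X-Y|\le2\ell)\to0$, truncating at $M$ and then letting $M\to\infty$ gives
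\[
 \liminf\frac{vL}{\log L}D(\Sigma_L)\ge\int_\PP(f_+\psi_++f_-\psi_-).
\]
It therefore suffices to show that, at almost every point of $\PP$,
\begin{equation}\label{eq:pointwise}
 m_+\psi_++m_-\psi_-\ge K(m)/g\qquad\text{for all }m\ge0 .
\end{equation}

Fix a point that is a Lebesgue point of $g$ and of every $\psi^M_\pm$, and at which the singular part of $\nu$ has derivative zero. From now on $g$ denotes the value there. Take orthonormal coordinates $(s,y)$ centered at its position, with the $s$-axis along its direction, and regard line elements as points of $\PP$. Fix $0<\eps\le1$, $R\ge4$, and an integer $M\ge R/\eps$, and put $\lambda=(g+\eps)L$.

Let $B=[0,\delta)^3$ and $B^\sigma=[-\sigma,\delta+\sigma]^3$, where $1/\delta$ is an integer. For small $\delta$, and then small $\sigma\in(0,\delta]$, we have $(1+4\delta^2)^{3/2}\le1+\eps$ and $\nu(B^\sigma)<(g+\eps)\delta^3$. Let $\Gamma$ consist of the parts of the links of $\Sigma_L$ whose line elements lie in $B^\sigma$. Because $B^\sigma$ is compact, for large $L$
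\begin{equation}\label{eq:mass}
 \omega_\Gamma(\HH)\le\nu_{\Sigma_L}(B^\sigma)\le\lambda\delta^3 .
\end{equation}

\paragraph{Part 2: from routes to profiles.}
Let $h\in B$ have position $x$, slope $p_0$, and direction $u_\theta$ pointing toward increasing $s$. Consider a route in the definition of $e_L(x,\theta)$ with excess $e\le L^{-1/2}$. Its endpoint $z$ satisfies $|z-x|-u_\theta\cdot(z-x)\le e=o(\ell)$. For large $L$, the route therefore advances by more than $\ell/2$ in $s$.

Subdivide the route so that each edge lies in one link or is traveled on the ground. Call an edge \emph{aligned} if it lies in a link, has $\Delta s>0$, and has slope within $\sigma$ of $p_0$. Once $\ell\le\sigma$, aligned edges lie in members of $\Gamma$. Every other edge is traveled on the ground, where $v\norm\cdot\ge v_0|\cdot|$, or makes an angle with $u_\theta$ that is bounded away from zero. Now apply $h^{-1}$. In the new coordinates, each nonaligned edge has excess at least $\eta(|\Delta s|+|\Delta y|)$, where $\eta\in(0,1]$ depends only on $\sigma$ and $v_0$.

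Stop the route when $s$ first reaches $\ell/2$. Replace each maximal stretch on which the running maximum of $s$ is constant by a vertical walk. Such a stretch begins and ends at the same $s$. The total $\Delta s$ of its aligned edges, and hence their total $|\Delta y|$, is therefore at most the total $|\Delta s|$ of its other edges. Label the surviving aligned edges as rides and the rest as walks. The result is a profile in $h^{-1}\Gamma$ with horizon $\ell/2$, and its walking cost is at most the sum of $|\Delta s|+|\Delta y|$ over all nonaligned edges. With \eqref{eq:taylor}, this gives $I+\eta W\le(1+\eps)e$.

Dilate by $\lambda$ and apply Lemma~\ref{lem:scales} with
\[
 r=4/\eta^2,\qquad N=\bigl\lfloor\log\bigl(\lambda\ell/(2r)\bigr)/\log R\bigr\rfloor\sim\log L/\log R .
\]
Because also $C_R\le R$, we obtain, for large $L$ and all $h\in B$,
\begin{equation}\label{eq:blocks}
 \sum_{j<N}C_R\bigl(\Phi_{rR^j}(\lambda\,h^{-1}\Gamma)\bigr)\le\min\bigl\{NR,\ (1+\eps)^2\lambda e_L(x,\theta)\bigr\}+\frac{3N}\eps .
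\end{equation}
This also holds if $e_L\ge L^{-1/2}$, since the minimum is then $NR$. The same bound holds for $-h^{-1}\Gamma$ with $\theta+\pi$ in place of $\theta$.

\paragraph{Part 3: from a piece of the network to a pattern.}
The set $\HH_0=\delta\Z\times\delta\Z\times\Z$ is a subgroup of $\HH$, and the sets $tV$, $t\in\HH_0$, with $V=[0,\delta)^2\times[0,1)$, partition $\HH$. Put $t_k=(0,0,k\delta)$ for $0\le k<1/\delta$, and let $\Gamma'$ be the union of the families $tt_k\Gamma$ over $t\in\HH_0$ and these $k$. Let $\Pi=\xi^{-1}\Gamma'$, with $\xi$ uniform on $V$.

The family $\Pi$ depends only on the coset $\HH_0\xi$, whose law is invariant under right multiplication. The law of $\Pi$ is therefore invariant under $\HH$. For a Borel set $A$ of volume $|A|$,
\[
 \E\,\omega_\Pi(A)=\frac1{\delta^2}\sum_k\int_\HH\omega_\Gamma(t_k^{-1}\xi A)\dd\xi=\frac{\omega_\Gamma(\HH)}{\delta^3}\,|A| .
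\]
By \eqref{eq:mass}, $\Pi$ is a pattern of intensity $\lambda$, so each $\Phi_{rR^j}(\lambda\Pi)$ is a pattern of intensity one. Moreover, $\xi=t_kh$ for some $k$ and some $h$ uniform on $B$, and then $\Pi\supset h^{-1}\Gamma$.

Weight the two versions of \eqref{eq:blocks} by $m_+$ and $m_-$ and average over $h\in B$. The left side is then at least $Nc_R(m)$. Divide by $(g+\eps)\log L$, and note that $NR/((g+\eps)\log L)\le M$ for large $L$. Letting $L\to\infty$ yields
\[
 \frac{c_R(m)-3|m|/\eps}{(g+\eps)\log R}\le\frac{(1+\eps)^2}{\delta^3}\int_B\bigl(m_+\psi^M_++m_-\psi^M_-\bigr)\dd s\dd y\dd p .
\]
As $\delta\downarrow0$, the right side tends to $(1+\eps)^2(m_+\psi^M_++m_-\psi^M_-)$ at the chosen point. Bound $\psi^M$ by $\psi$, let $R\to\infty$, and then let $\eps\downarrow0$. This proves \eqref{eq:pointwise}.\qed

\section{Construction of near-optimal networks}\label{app:upper}
This appendix proves Theorem~\ref{thm:gamma}(b). Fix $0<\eps<1$. We build a random network from fallback roads, local roads, and trunk roads, and then select one realization. Constants $C$ depend only on $\alpha$ and the ground metric. The symbols $O$ and $o$ refer to $L\to\infty$ with the construction parameters fixed.

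\paragraph{Step 1: fallback roads.}
We use the following result of \citet[Lemma 3.3 of the arXiv version]{aldouskendall2008}. In a square of side $a$, superpose a $k\times k$ grid, $k\ge2$, and a stationary isotropic Poisson line process of intensity $k/a$. Then any two grid vertices $x,y$ are joined within this network by a path of expected length at most
\begin{equation}\label{eq:AK}
 |x-y|+Ca\log k/k .
\end{equation}
The network has expected length at most $Cka$.

Build it on each square $Q_j=[-2^j,2^j]^2$, $j\ge0$, for which $k_j=\lfloor\eps L2^{-j(\alpha-1)}\rfloor\ge2$. Since $\alpha>2$, the total expected length is at most $C\eps L$. For a trip from $x$ to $y$, take the first $Q_j$ that contains both points. If $k_j\ge2$, travel on the ground to and from the nearest grid vertices and use \eqref{eq:AK}. Otherwise stay on the ground, and note that $2^j\le2\cdot2^{j\alpha}/(\eps L)$. In both cases,
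\begin{equation}\label{eq:backup}
 \E\bigl[vT(x,y)-|x-y|\bigr]\le C(1+|x|+|y|)^\alpha\,\frac{v+\log L}{\eps L}.
\end{equation}
Fix one of the squares, $Q$, so large that $\E[(1+|X|+|Y|)^\alpha;\,(X,Y)\notin Q^2]\le\eps^2$.

\paragraph{Step 2: patterns with small slopes and little walking.}
The local problem allows steep rides and charges too little for walking. The next lemma shows that neither affects $K$.

\begin{lemma}[Gentle profiles]\label{lem:gentle}
Fix $m\ge0$, $0<\sigma\le1$, and $\zeta>0$. For every large $R$ there are a pattern $\Pi$ of intensity one and profiles in $\pm\Pi$ with horizon $R$, whose rides have slopes in $[-\sigma,\sigma]$, such that
\[
 \E[m_+I_++m_-I_-]\le(K(m)+\zeta)\log R
\]
and $\E[m_+W_++m_-W_-]$ is bounded independently of $R$.
\end{lemma}
\begin{proof}
Write $\bar I$ and $\bar W$ for the two weighted expectations, and omit $m$ from $c_R(m)$. Put $\eta=\sigma^2/4$, $r=4/\eta^2$, and $n=\lceil\zeta'\log R\rceil$. By Theorem~\ref{thm:K}, we can fix $\zeta'>0$ so small that $c_{Rr^n}+1\le(K(m)+\zeta)\log R$ for large $R$. The $n$ increments $c_{Rr^i}-c_{Rr^{i-1}}$, $1\le i\le n$, sum to at most $c_{Rr^n}$. Hence some $R'=Rr^i$ has $c_{R'}-c_{R'/r}\le(K(m)+\zeta)/\zeta'$.

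Choose a pattern and profiles with horizon $R'$ and $\bar I+\bar W\le c_{R'}+1$. Relabel every ride of slope $|p|>\sigma$ as a walk. Such slopes satisfy $p^2/2\ge\eta(1+|p|)$, so afterward $\bar I+\eta\bar W\le c_{R'}+1$. Contracting the new profiles by $\Phi_r$ gives $c_{R'/r}\le\bar I+\eta\bar W/2$. Subtraction gives $\eta\bar W/2\le c_{R'}-c_{R'/r}+1$, which is bounded. Also $\bar I\le c_{Rr^n}+1$. Finally, stop the profiles at $s=R$.
\end{proof}

\paragraph{Step 3: local roads.}
Enlarge $Q$ if necessary so that $g$ has mass at most $\eps$ outside $Q\times[0,\pi)$. Partition this set into equal cells $B$, each the product of a square and an interval of angles, with all sides at most $\delta\le\pi/8$. Put
\[
 m_B=\Bigl(\int_Bf_+,\int_Bf_-\Bigr),\qquad g_B=\frac1{|B|}\int_Bg+\frac\eps{\pi|Q|}.
\]
Let $B^\sigma$ contain the points within $\sigma\le\pi/8$ of $B$ in both position and angle. Cell averages converge in $L^1$ as $\delta\downarrow0$, and $K$ is continuous and homogeneous with $K(m)\le|m|/3$. We can therefore choose $\delta$, and then $\sigma$ and $\zeta$, so that
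\begin{equation}\label{eq:cells}
 \sum_B\frac{K(m_B)+\zeta}{g_B}\le J(g)+\eps,\qquad
 \int_\PP\Bigl|\sec^3(\delta+\sigma)\sum_Bg_B1_{B^\sigma}-g\Bigr|\le3\eps .
\end{equation}
Fix $0<\ell\le\sigma/2$ with $\E[(1+|X|+|Y|)^\alpha;\,|X-Y|<5\ell]\le\eps^2$.

For each cell, take orthonormal coordinates with the $s$-axis along its smallest angle, and put $\lambda_B=g_BL$. Take the pattern of Lemma~\ref{lem:gentle} for $m_B$ and $R=\lambda_B\ell$, independently of the fallback roads, and dilate it by $1/\lambda_B$ to obtain $\Pi_B$. Build the parts of $\Pi_B$ whose line elements lie in $B^\sigma$. They form finitely many links. Since length is $\sqrt{1+p^2}\dd s$ and $dp=(1+p^2)\dd\theta$, their expected road measure has density at most $\lambda_B\sec^3(\delta+\sigma)$ on $B^\sigma$.

A trip end in $B$ determines a line element $h$, and $h^{-1}\Pi_B$ has the law of $\Pi_B$. The lemma thus assigns the end a profile with horizon $\ell$ in $h^{-1}\Pi_B$ or $-h^{-1}\Pi_B$, according to its bearing. Let $I$ and $W$ be the costs summed over the trip's ends in $Q$. Averaging over trips and patterns gives, by \eqref{eq:cells},
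\begin{equation}\label{eq:IW}
 \E I\le(J(g)+\eps+o(1))\frac{\log L}L,\qquad\E W=O(1/L).
\end{equation}
Call a trip \emph{good} if both ends lie in $Q$, $|X-Y|\ge5\ell$, and $I+W\le L^{-3/4}$. The last condition fails with probability $o(1)$. By \eqref{eq:backup}, independence, and $v=o(\log L)$, the other trips contribute at most $(C\eps+o(1))\log L/L$ to the mean excess.

The profiles of a good trip have heights at most $\sqrt{2I\ell}+W=o(1)$ in absolute value. Mapped back to the plane, each stays within $2\ell\le\sigma$ of its trip end, so all its rides have been built. By \eqref{eq:taylor}, the two profiles have total excess at most $I+CvW$.

\paragraph{Step 4: trunk roads.}
Take a disk that contains every point within distance one of $Q$. On the concentric circle of twice the radius, place $n=\lceil L^{1/2}(\log L)^{-1/4}\rceil$ equally spaced points, and build all chords between them. Their length is $O(n^2)=o(L)$, while $n^{-2}=o(\log L/L)$. Every line that meets the disk is approximated inside the circle by a chord, within $O(1/n)$ in position and angle. For a good trip, call the chord that approximates the line $XY$ the \emph{main road}. We join each profile to it.

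Work in the coordinates of one profile. Let $t_j=4^{-j}\ell$, and let $I_i$ be its riding cost on $[t_{i+1},t_i]$. On $[0,t_j]$ its absolute height is at most $W+a_j\sqrt{t_j}$, where $a_j=\sum_{i\ge j}2^{j-i}\sqrt{2I_i}$. Young's convolution inequality gives $\sum_ja_j^2\le8I$. Hence some $j<\lceil1/\eps\rceil$ has $a_j^2\le8\eps I$. Put $t=t_j$, which is bounded below independently of $L$, and
\[
 b=W+\sqrt{8\eps It}+A/n=o(1).
\]
Here $A$ is a constant so large that, in these coordinates, the approximating chords used in this step lie within height $A/n$ of their target lines on $[0,t]$. On that interval, both the profile and the main road have heights in $[-b,b]$.

If the profile meets the main road on $[0,t]$, change there. Otherwise it stays on one side, say above. Take as a \emph{ramp} the chord that approximates the line through $(0,2b)$ and $(t,-2b)$. The ramp has height at least $b$ at $0$ and at most $-b$ at $t$. It therefore meets the profile, at a point above the main road, and afterward meets the main road by $s=t$. Change at these two points. The ramp has absolute slope at most $6b/t$, so by \eqref{eq:taylor} and $W\le L^{-3/4}$ its excess is at most
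\[
 18b^2/t\le432\,\eps I+o(\log L/L).
\]

The two junctions with the main road lie within $2\ell$ of $X$ and of $Y$, and $|X-Y|\ge5\ell$. The main road is thus traveled in the forward direction, with excess $O(n^{-2})$. A good trip therefore has excess at most $(1+C\eps)I+CvW+o(\log L/L)$. By \eqref{eq:IW} and $v=o(\log L)$, the complete random network satisfies
\[
 \limsup\frac{vL}{\log L}\E D(\Sigma_L)\le(1+C\eps)(J(g)+\eps)+C\eps .
\]
By \eqref{eq:cells}, $\E\,\nu_{\Sigma_L}/L$ is at most $g$ plus a measure of mass $C\eps+o(1)$.

\paragraph{Step 5: selecting a network.}
Let $\eps\downarrow0$ slowly as $L\to\infty$, and put $d_L=vL\,D(\Sigma_L)/\log L$. Then $\limsup\E d_L\le J(g)$, and $\E\,\nu_{\Sigma_L}/L$ is at most $g$ plus a measure of mass $o(1)$. The pairs $(\nu_{\Sigma_L}/L,d_L)$ are therefore tight, with the vague topology on measures. Let $(\nu,d)$ be a limit in distribution, and let $G$ be the density of the absolutely continuous part of $\nu$. Fatou's lemma gives $\E\nu\le g$ and $\E d\le J(g)$.

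By the portmanteau theorem, $(\nu,d)$ is almost surely a limit of pairs belonging to deterministic networks with $L\to\infty$. Theorem~\ref{thm:gamma}(a) thus gives $d\ge J(G)$, and Jensen's inequality gives
\[
 J(g)\ge\E d\ge\E J(G)\ge J(\E G)\ge J(g).
\]
Equality holds throughout. Because $t\mapsto1/t$ is strictly convex and decreasing, almost surely $G=g$ almost everywhere on $\{f>0\}$. Since $g$ vanishes elsewhere and $\E\nu\le g$, we have $\nu=g$ and $d=J(g)$ almost surely.

The pairs therefore converge in probability. So does $|\Sigma_L|/L$, to one, because $g$ has mass one and $\E|\Sigma_L|\le(1+o(1))L$. Select realizations along which all three quantities converge. To meet the budget exactly, carry this out with $(1-\eps')L$ in place of $L$ and the same speeds, and let $\eps'\downarrow0$ slowly.\qed

\section{Proof of the access law}\label{app:high}
This appendix proves Theorem~\ref{thm:high}.

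\paragraph{Step 1: the area that a network can reach.}
Tile the plane by closed squares $S$ of side $\delta$. For $x\in S$, let $\tau(x)$ be the least ground time needed to reach $\partial S$ when travel on $\Sigma$ is free. We claim that
\begin{equation}\label{eq:area}
 \bigl|\{x\in S:\tau(x)\le t\}\bigr|\le2t\Bigl(\int_{S\times[0,\pi)}w\dd\nu_\Sigma+4\delta\Bigr)+\pi t^2 .
\end{equation}
Let $A_0\supset\partial S,A_1,\dots$ be the finitely many components of $(\Sigma\cap S)\cup\partial S$. On $A_i$ the function $\tau$ has a constant value $\tau_i$. Number the components in increasing order of $\tau_i$. By the shortest-path property, each $A_i$ with $i\ge1$ has a point $z_i$ at ground distance $\tau_i-\tau_j$ from some $A_j$ with $j<i$. Let $z_0$ be any point of $A_0$.

The set in \eqref{eq:area} is covered by the ground neighborhoods of radius $t-\tau_i$ of the components with $\tau_i\le t$. Add these in order. Grow each $A_i$ from $z_i$ by attaching one segment at a time at an endpoint. The initial ball around $z_i$ is already covered if $i\ge1$, and has area at most $\pi t^2$ if $i=0$. Attaching a segment of direction $\theta$ sweeps a ball of width at most $2tw(\theta)$ along it, and so adds at most that width times its length. This proves \eqref{eq:area}.

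\paragraph{Step 2: the lower bound.}
The Euclidean length of a route is at most its length on the network plus its ground time. Its delay is therefore at least $1-1/v$ times its ground time. If $X$ and $Y$ lie in the interiors of different squares, that ground time is at least $\tau(X)+\tau(Y)$.

Let $|\Sigma_L|\le L$, and pass to a subsequence along which $\nu_{\Sigma_L}/L\to\nu$ vaguely. Let $\mu$ be the position marginal of $w\nu$, and $G$ the density of its absolutely continuous part. Use dyadic tilings, shifted so that their boundaries carry no mass under $\mu$. Put $\phi_M(a)=\int_0^M\max\{1-2ta,0\}\dd t$, which increases to $1/(4a)$ as $M\to\infty$. By \eqref{eq:area},
\[
 \liminf\int_S\min\{L\tau,M\}\dd x\ge|S|\,\phi_M\bigl(\mu(S)/|S|\bigr).
\]
Let $\rho_\delta$ and $G_\delta$ be the averages of $\rho$ and $\mu$ over the squares. Summing with Fatou's lemma gives
\[
 \liminf\frac{L\,D(\Sigma_L)}{1-1/v}\ge\int\rho\,\phi_M(G_\delta)-M\int|\rho-\rho_\delta|-2M\,\Prob(|X-Y|\le2\delta).
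\]
Let $\delta\downarrow0$, so that $G_\delta\to G$ almost everywhere, and then let $M\to\infty$. For any speeds $v\ge v_0$, we obtain
\begin{equation}\label{eq:access}
 \liminf\frac{L\,D(\Sigma_L)}{1-1/v}\ge\int\frac\rho{4G}\ge\frac14\Bigl(\int\sqrt\rho\Bigr)^2 .
\end{equation}
The last inequality uses Cauchy--Schwarz and $\int G\le\int w\dd\nu\le1$. Equality requires $G=G^*:=\sqrt\rho/\int\sqrt\rho$. Then $\nu$ has mass one, $w=1$ almost everywhere under $\nu$, and the position marginal of $\nu$ is $G^*$. The statements on layout therefore follow once the bound is attained.

\paragraph{Step 3: the upper bound.}
Build the fallback roads and choose $Q=Q_j$ as in Step~1 of Appendix~\ref{app:upper}. Divide $Q$ into small squares $S$, and let $G_S$ be the average of $G^*$ over $S$ plus $\eps/|Q|$. For a fine enough division, $\sum_SG_S^{-1}\int_S\rho\le(\int\sqrt\rho)^2+\eps$. Across a slight enlargement of each $S$, build parallel links in a direction with $w=1$, at spacing $1/(LG_S)$ and with a uniform random offset. For large $L$ their total length is at most $(1+2\eps)L$.

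From a point of $S$, the nearest of these links is reached in expected ground time $1/(4LG_S)$. A ride of length $O(1/L)$, along the link and then along the grid of $Q_{j+1}$, leads to a grid vertex. Between two such vertices use \eqref{eq:AK}, and for trips with an end outside $Q$ use \eqref{eq:backup}. At high speeds this gives
\[
 L\,\E D(\Sigma_L)\le\frac14\Bigl(\int\sqrt\rho\Bigr)^2+C\eps+O\Bigl(\frac{\log L}v\Bigr).
\]
With probability at least $1-C\sqrt\eps$, the fallback roads have length at most $\sqrt\eps L$. Since delay is nonnegative, for small $\eps$ some realization has length at most $(1+3\sqrt\eps)L$ and delay at most $\E D(\Sigma_L)/(1-C\sqrt\eps)$. Replace $L$ by $L/(1+3\sqrt\eps)$ and let $\eps\downarrow0$.\qed

\end{document}
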